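\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
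\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tam}{Tam}

\title[Gauss sums and Mazur--Tate elements]{Gauss sums and the Iwasawa invariants of Mazur--Tate elements at additive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23}
\keywords{Mazur--Tate elements, Gauss sums, additive reduction, Iwasawa invariants}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Lei, Pollack and Pratap on the Iwasawa invariants of Mazur--Tate elements at additive, potentially ordinary primes. The point is that such an element is, up to a scalar, the product of a fixed power series and a Gauss sum in the group ring, whose $\lambda$-invariant is given by Stickelberger's congruence. The bounds on the $\mu$- and $\lambda$-invariants of Mazur--Tate elements that were previously assumed are no longer needed.
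\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an elliptic curve $E/\QQ$, with newform $f_E$ and minimal discriminant $\Delta_E$. Mazur and Tate \cite{MT} assembled the modular symbols of $f_E$ into elements of group rings, whose values at characters are twisted $L$-values of $E$. If $E$ is semistable at $p$, the elements of $p$-power level give rise to $p$-adic $L$-functions. If $E$ is additive at $p$, each of them projects to zero at the level below, and their $\lambda$-invariants are unbounded. This article concerns the exact rate of growth when the reduction is potentially ordinary.

\subsection{Notation}
We fix an isomorphism $\CC\cong\overline{\QQ}_p$, so that $\ord_p$ is defined on $\CC^\times$, with $\ord_p(p)=1$. The cyclotomic $\Zp$-extension of $\QQ$ is $\QQ_\infty$, its layer of degree $p^n$ is $k_n$, and $G_n=\Gal(k_n/\QQ)$. For $p\nmid a$, the automorphism $\zeta\mapsto\zeta^a$ of $\QQ(\mu_{p^{n+1}})$ restricts to $\sigma_a\in G_n$. A topological generator $\gamma=1+T$ of $\Gal(\QQ_\infty/\QQ)$ identifies $\Lambda=\varprojlim\Zp[G_n]$ with $\Zp[[T]]$. Powers of the Teichm\"uller character $\omega$ are viewed both as Galois characters and as Dirichlet characters modulo $p$, and $\tau(\chi)$ is the Gauss sum of $\chi$. The Mazur--Tate element of a cusp form $f$ on $G_n$ with tame character $\omega^i$ is denoted by $\theta_{n,i}(f)$; see \eqref{eq:theta}. We abbreviate $\theta_{n,i}(E)=\theta_{n,i}(f_E)$ and $\theta_n(E)=\theta_{n,0}(E)$. Finally, $\cX$ is the Pontryagin dual of $\Sel_{p^\infty}(E/\QQ_\infty)$.

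\subsection{Earlier results}
For primes of good reduction we refer to Pollack--Weston \cite{PW}. At additive primes, Doyon and Lei \cite{DL} proved that $\lambda(\theta_n(E))\ge p^{n-1}$ and found regular patterns numerically. Lei, Pollack and Pratap \cite[Theorems A, B and C]{LPP} explained these patterns in the potentially ordinary case. They determine the valuation of $\chi(\theta_{n,i})$ for characters $\chi$ of order $p^n$, either from the $p$-adic $L$-function of a twist or from the Birch and Swinnerton-Dyer conjecture. This valuation does not by itself determine the Iwasawa invariants, and each of their theorems assumes a bound on $\mu(\theta_{n,i})$ or $\lambda(\theta_{n,i})$.

The use of an ordinary twist at an additive prime goes back to Bayer--Lario \cite{BL} and Delbourgo \cite{Del98}, and to M\"uller \cite{Mu} in higher weight. The potentially supersingular case, which we do not treat, has been studied for CM curves by Forr\'as and Lei \cite{FL}.

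\subsection{Main results}
Our approach is to factor the Mazur--Tate element before applying any character. If $f$ is the twist of $h$ by $\omega^j$, where $1\le j\le p-2$, then for $n\geq 1$
\begin{equation}\label{eq:intro}
\theta_{n,i}(f)=(\text{constant})\cdot\fg_n\cdot\theta_{n,i-j}(h),\qquad
\fg_n=\sum_{b=1}^{p-1}\omega^{-j}(b)\,\sigma_{1+p^n}^{-b},
\end{equation}
and $\mu(\fg_n)=0$, $\lambda(\fg_n)=jp^{n-1}$ (Proposition~\ref{prop:key}). When $h$ is ordinary, $\theta_{n,i-j}(h)$ is a unit times the image of a power series independent of $n$. The following theorems are deduced from this. They contain the theorems with the same letters in \cite{LPP}.

\begin{lthm}[Theorem~\ref{thm:A}]\label{A}
Suppose that $E$ is additive at $p$, and that its twist $E^F$ by the quadratic subfield $F$ of $\QQ(\mu_p)$ is good ordinary or multiplicative at $p$. If $\cL=L_p(E^F,\omega^{(p-1)/2+i},T)$ is non-zero, then for $n\gg0$
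\[
\mu(\theta_{n,i}(E))=\mu(\cL),\qquad \lambda(\theta_{n,i}(E))=\frac{p-1}{2}\,p^{n-1}+\lambda(\cL).
\]
\end{lthm}

In \cite{LPP} it is assumed that $i$ is even, that $\mu(\cL)=0$ and that $\mu(\theta_{n,i}(E))\ge0$.

\begin{lthm}[Theorem~\ref{thm:B}]\label{B}
Suppose that $p\ge5$ and that $E$ is additive and potentially good ordinary at $p$. If the $p$-part of the Birch and Swinnerton-Dyer conjecture holds for $E/k_n$ for infinitely many $n$, then $\cX$ is $\Lambda$-torsion and for all $n\gg0$
\[
\mu(\theta_n(E))=\mu(\cX),\qquad
\lambda(\theta_n(E))=\frac{(p-1)\ord_p(\Delta_E)}{12}\,p^{n-1}+\lambda(\cX).
\]
\end{lthm}

In \cite{LPP} the conjecture is assumed for all large $n$, along with the bound $\lambda(\theta_n(E))<p^{n-1}(p-1)$. The idea of comparing the two sides of the conjecture along the tower is theirs, and they carry it out by an exact computation between consecutive layers. Since \eqref{eq:intro} gives the shape of the answer in advance, we have only to identify some constants, and estimates up to $O(1)$ suffice. We also do without the cotorsion theorem of Delbourgo \cite{Del02} and the finite generation theorem of Kato, both of which are used in \cite{LPP}; thus no Euler system is involved. We retain Mazur's control theorem, Iwasawa's growth formula and Rohrlich's non-vanishing theorem. We use in addition Carayol's theorem on Euler factors and Imai's theorem on torsion points.

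\begin{lthm}[Theorem~\ref{thm:C}]\label{C}
Let $f\in S_k(\Gamma_1(N))$ be a $p$-new eigenform with $k\ge2$, $p\mid N$ and $a_p(f)=0$, whose $p$-adic Galois representation has a non-zero unramified subrepresentation over $\Qp(\mu_p)$. There is an integer $1\le j\le p-2$ such that, for each $i$, either $\theta_{n,i}(f)=0$ for all $n\ge1$, or there is an integer $\lambda_0\ge0$ with
\[
\lambda(\theta_{n,i}(f))=jp^{n-1}+\lambda_0\qquad(n\gg0).
\]
\end{lthm}

In \cite{LPP} it is assumed that $\mu(\theta_{n,i}(f))=0$, which rules out the first alternative, and that $\lambda(\theta_{n,i}(f))<p^{n-1}(p-1)$. The constant called $m$ there is $j/(p-1)$; in particular, it does not depend on $i$. On the condition $a_p(f)=0$, see Remark~\ref{rem:ap}.

The two ingredients of \eqref{eq:intro} are classical. One is the expression of a twisted form as a sum of translates (\cite[Proposition~3.64]{Sh}, \cite[\S I.8]{MTT}). The other is the binomial computation behind Stickelberger's congruence for Gauss sums (cf.\ \cite[\S6.2]{Wa}). Identities in the group ring are used in a similar spirit by Pratap and Ray \cite{PR}, for changes of level prime to $p$.

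\subsection{Organisation}
The factorisation is established in \S\ref{sec:MT}. The facts on elliptic curves collected in \S\ref{sec:prelim} are needed only for Theorem~\ref{B}. Theorems~\ref{A} and~\ref{B} are proved in \S\ref{sec:formulae}, and Theorem~\ref{C} in \S\ref{sec:forms}.

\section{Mazur--Tate elements and twists}\label{sec:MT}

\subsection{Modular symbols and Iwasawa invariants}
Let $h$ be a cusp form of weight $k\ge2$ on some $\Gamma_1(M)$. Choose periods $\Omega_h^\pm\in\CC^\times$, and write $\Omega_{h,i}$ for the one of sign $(-1)^i$. For $x\in\QQ/\ZZ$, $n\ge0$ and $i\in\ZZ/(p-1)\ZZ$, put
\begin{equation}\label{eq:theta}
[x]_h=2\pi\sqrt{-1}\int_{\infty}^{x}h(z)\,dz,\qquad
\theta_{n,i}(h)=\frac1{\Omega_{h,i}}\sum_{a\in(\ZZ/p^{n+1}\ZZ)^\times}\Big[\frac a{p^{n+1}}\Big]_h\,\omega^i(a)\,\sigma_a .
\end{equation}
The numbers $[x]_h$ generate a finitely generated abelian group \cite[\S I.2]{MTT}. Hence the $\theta_{n,i}(h)$ lie in $\cO[G_n][1/p]$ and have bounded denominators, where $\cO$ is the ring of integers of a fixed finite extension of $\Qp$. The choice of periods has no effect on $\lambda$-invariants. For an elliptic curve we always take the N\'eron periods $\Omega_E^\pm$, and then $\theta_{n,i}(E)\in\Qp[G_n]$. If $\chi$ is a character of $G_n$ of order $p^n>1$, then by \cite[(8.6)]{MTT}
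\begin{equation}\label{eq:interp}
\chi(\theta_n(E))=\tau(\chi)\,L(E,\overline\chi,1)/\Omega_E^+ .
\end{equation}

Let $P=\sum x_sT^s$ be a non-zero element of $\cO[[T]][1/p]$, or of $\cO[G_n][1/p]$ (in which case $0\le s<p^n$). Then $\mu(P)=\min_s\ord_p(x_s)$, and $\lambda(P)$ is the least $s$ attaining the minimum.

\begin{lemma}\label{lem:inv}
Let $P$ and $Q$ be non-zero elements of either ring.
\begin{enumerate}
\item If $\lambda(P)+\lambda(Q)<p^n$, the product of their images in $\cO[G_n][1/p]$ has invariants $\mu(P)+\mu(Q)$ and $\lambda(P)+\lambda(Q)$.
\item If $P\in\Qp[G_n]$, $\lambda(P)<p^{n-1}(p-1)$ and $\chi$ has order $p^n>1$, then
\[
\ord_p\chi(P)=\mu(P)+\frac{\lambda(P)}{p^{n-1}(p-1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that the $\mu$-invariants vanish. If $\mathbb F$ is the residue field of $\cO$, then $P$ reduces to $T^{\lambda(P)}$ times a unit in $\mathbb F[G_n]=\mathbb F[T]/(T^{p^n})$, and likewise for $Q$. This gives (1). In (2) we have $P\in T^{\lambda(P)}\Zp[G_n]^\times+p\Zp[G_n]$, and $\ord_p\chi(T)=1/(p^{n-1}(p-1))$.
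\end{proof}

\subsection{Ordinary forms and $p$-adic $L$-functions}
We call $h$ \emph{ordinary} if there is a $p$-adic unit $\alpha$ with $a_{pm}(h)=\alpha\,a_m(h)$ for all $m$. Then $\frac1p\sum_{b=0}^{p-1}h(\frac{z+b}p)=\alpha h(z)$, so $\sum_{b=0}^{p-1}[\frac{x+b}p]_h=\alpha[x]_h$. Therefore $\theta_{n+1,i}(h)$ projects to $\alpha\,\theta_{n,i}(h)$, and we may define
\begin{equation}\label{eq:Lp}
L_p(h,\omega^i,T)=\varprojlim_n\alpha^{-n-1}\theta_{n,i}(h)\in\cO[[T]][1/p].
\end{equation}
We write $f=h\otimes\omega^j$ if $f$ and $h$ have the same weight and $a_m(f)=\omega^j(m)a_m(h)$ for all $m$.

Now let $f$ be a newform of level divisible by $p$. For $0\le j\le p-2$ there is a unique newform $g_j$ with $a_m(g_j)=\omega^{-j}(m)a_m(f)$ for all $m$ prime to $p$ \cite[\S3]{AL}. Let $P_j(p^{-s})^{-1}$ be the Euler factor of $L(g_j,s)$ at $p$.

\begin{lemma}\label{lem:stab}
Suppose that $a_p(f)=0$ and that $P_j(X)=(1-\alpha X)(1-\beta X)$, where $\alpha$ is a $p$-adic unit and $\beta$ may be zero. Then $j\ne0$, the form $h(z)=g_j(z)-\beta g_j(pz)$ is ordinary, and $f=h\otimes\omega^j$.
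\end{lemma}

\begin{proof}
We have $P_0=1$, so $j\neq0$ and $a_m(f)=0$ whenever $p\mid m$. The form $h$ has Euler factor $(1-\alpha p^{-s})^{-1}$ at $p$, and $a_m(h)=a_m(g_j)$ whenever $p\nmid m$.
\end{proof}

We give this $h$ the periods of $g_j$. Then \eqref{eq:Lp} is the usual $p$-adic $L$-function of $g_j$.

\subsection{The factorisation}

\begin{proposition}\label{prop:key}
Let $f=h\otimes\omega^j$ with $1\le j\le p-2$, and let $n\ge1$. Put
\[
\delta=\sigma_{1+p^n}^{-1},\qquad
\fg_n=\sum_{b=1}^{p-1}\omega^{-j}(b)\,\delta^b\in\Zp[G_n],\qquad
c_i=\frac{\Omega_{h,i-j}}{\tau(\omega^{-j})\,\Omega_{f,i}}.
\]
Then $\theta_{n,i}(f)=c_i\,\fg_n\,\theta_{n,i-j}(h)$. Moreover, $\mu(\fg_n)=0$ and $\lambda(\fg_n)=jp^{n-1}$.
\end{proposition}

\begin{proof}
Comparing $q$-expansions gives $\tau(\omega^{-j})f(z)=\sum_{b=1}^{p-1}\omega^{-j}(b)\,h(z+b/p)$. For $p\nmid a$, replace $b$ by $ab$ and integrate:
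\[
\tau(\omega^{-j})\Big[\frac a{p^{n+1}}\Big]_f=\sum_{b=1}^{p-1}\omega^{-j}(ab)\Big[\frac{a(1+bp^n)}{p^{n+1}}\Big]_h .
\]
Multiply by $\omega^i(a)\sigma_a$ and sum over $a$. The substitution $a'=a(1+bp^n)$ has $\omega(a)=\omega(a')$ and $\sigma_a=\delta^b\sigma_{a'}$, and the factorisation follows.

Put $Y=\delta-1$. Then
\[
\fg_n\equiv\sum_{s\ge0}Y^s\sum_{b=1}^{p-1}b^{-j}\binom bs\pmod p .
\]
For $s\le j$, the binomial coefficient is a polynomial in $b$ over $\mathbb F_p$ with leading term $b^s/s!$. Modulo $p$, the sum $\sum_b b^t$ is $0$ for $-j\le t<0$ and is $-1$ for $t=0$. Hence $\fg_n\equiv-Y^j/j!$ modulo $(p,Y^{j+1})$. Since $\delta$ has order $p$, we have $\delta=\gamma^{up^{n-1}}$ with $1\le u<p$, and so $Y\equiv(1+T^{p^{n-1}})^u-1$ is a unit multiple of $T^{p^{n-1}}$ modulo $p$. Thus $\fg_n$ is a unit multiple of $T^{jp^{n-1}}$ modulo $p$, and $jp^{n-1}<p^n$.
\end{proof}

\begin{corollary}\label{cor:key}
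Suppose in addition that $h$ is ordinary, and put $\cL=L_p(h,\omega^{i-j},T)$. If $\cL=0$, then $\theta_{n,i}(f)=0$ for all $n\ge1$. Otherwise, as soon as $(p-j)p^{n-1}>\lambda(\cL)$,
\[
\mu(\theta_{n,i}(f))=\ord_p(c_i)+\mu(\cL),\qquad
\lambda(\theta_{n,i}(f))=jp^{n-1}+\lambda(\cL).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Lp}, $\theta_{n,i}(f)$ is $c_i\alpha^{n+1}\fg_n$ times the image of $\cL$. Apply Lemma~\ref{lem:inv}(1).
\end{proof}

\section{Preliminaries: Potentially good ordinary reduction}\label{sec:prelim}

In this section $p\ge5$, the curve $E$ is additive and potentially good ordinary at $p$, and $d=\ord_p(\Delta_E)$.

\subsection{The Birch and Swinnerton-Dyer conjecture over $k_n$}
Let $\eta$ be a N\'eron differential of $E/\QQ$, so that $\Omega_E^+=\int_{E(\mathbb R)}|\eta|$, and let $\eta_w$ be a minimal differential at a finite place $w$ of $k_n$. As $k_n$ is totally real, the period of $E/k_n$ is
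$\Omega_{E/k_n}=(\Omega_E^+)^{p^n}\prod_w|\eta/\eta_w|_w$.
Write $D_n$ for the discriminant of $k_n$ and $L^*(E/k_n)$ for the leading coefficient of $L(E/k_n,s)$ at $s=1$. Set
\[
B_n=\frac{L^*(E/k_n)\sqrt{D_n}}{\Omega_{E/k_n}\Reg(E/k_n)},
\]
where the regulator is formed with heights relative to $k_n$. Let $\Tam(E/k_n)$ be the product of the Tamagawa numbers. The $p$-part of the conjecture over $k_n$ is the following statement.

\begin{conjecture}\label{conj}
We have $\ord_{s=1}L(E/k_n,s)=\rank E(k_n)$, the group $\Sha(E/k_n)[p^\infty]$ is finite, and
\[
\ord_pB_n=\ord_p\frac{|\Sha(E/k_n)[p^\infty]|\cdot\Tam(E/k_n)}{|E(k_n)_{\mathrm{tors}}|^2}.
\]
\end{conjecture}

\subsection{Reduction over cyclotomic fields}

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item We have $0<d<12$ and $\Omega_{E/k_n}=p^{\lfloor p^nd/12\rfloor}(\Omega_E^+)^{p^n}$. The curve $E/k_n$ is additive above $p$, and $\Tam(E/k_n)$ is bounded.
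\item The curve $E/\QQ(\mu_p)$ has good ordinary reduction above $p$.
\item We have $f_E=h\otimes\omega^j$ with $h$ ordinary and $1\le j\le p-2$.
\end{enumerate}
\end{lemma}

These facts are known (cf.\ \cite{BL,Del98,DD}), but a direct proof is short.

\begin{proof}
Let $y^2=x^3+Ax+B$ be an equation for $E$ which is minimal at $p$. The $j$-invariant is $p$-integral, so $3\ord_pA\ge d$, and hence $2\ord_pB\ge d$. Thus for $u\in\overline{\QQ}_p^\times$ with $\ord_pu\le d/12$, the equation
\[
y^2=x^3+u^{-4}Ax+u^{-6}B
\]
is integral. Its discriminant has valuation $d-12\ord_pu$, and its differential is $u\eta$ up to a unit.

(1) Minimality and bad reduction give $0<d<12$. At the place $w\mid p$ of $k_n$, which is totally ramified, take $u$ with $\ord_wu=\lfloor p^nd/12\rfloor$. As $12\nmid p^nd$, the new discriminant has $w$-adic valuation between $1$ and $11$. So the equation is minimal, $|\eta/\eta_w|_w=p^{\lfloor p^nd/12\rfloor}$, and the reduction is bad, hence additive. A place $w\mid\ell\ne p$ is unramified, so $|\eta/\eta_w|_w=1$ and the Tamagawa number at $w$ is at most $\max(4,\ord_\ell\Delta_E)$. The Tamagawa number above $p$ is at most $4$. Finally, the number of bad places is bounded, since every prime is finitely decomposed in $\QQ_\infty$.

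(2) If $\ord_pu=d/12$, the equation has good reduction, which is ordinary by hypothesis. If $3\nmid d$, then $3\ord_pA>d$, so the reduction has $j$-invariant $0$ and $p\equiv1\pmod3$. If $2\nmid d$, then $2\ord_pB>d$, so the reduction has $j$-invariant $1728$ and $p\equiv1\pmod 4$. (See \cite[Examples V.4.4 and V.4.5]{Si}.) In all cases $12\mid(p-1)d$, so $u$ can be chosen in $\Qp(\mu_p)$.

(3) By Carayol \cite{Ca}, the Euler factor at $p$ of a newform is that of its $\ell$-adic representation for $\ell\neq p$, even when $p$ divides the level. By the Artin formalism, $\prod_{j=0}^{p-2}P_j(X)$ is therefore the Euler polynomial of $E/\QQ(\mu_p)$ at the prime above $p$. By (2), this is $1-aX+pX^2$ with $p\nmid a$. So some $P_j$ has a unit reciprocal root, and Lemma~\ref{lem:stab} applies.
\end{proof}

\subsection{Growth in the cyclotomic tower}
The next proposition is a coarse version of arguments of Mazur and Greenberg \cite[Theorems 1.3 and 1.10]{Gr}. Descent through an extension of degree prime to $p$ is also used in \cite{LPP}. We quote three standard results. Put $w_n=\gamma^{p^n}-1$.

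\begin{itemize}
\item (Imai \cite{Im}.) An elliptic curve with good reduction over a finite extension $L/\Qp$ has only finitely many torsion points over $L(\mu_{p^\infty})$.
\item (Mazur \cite{Ma}; see \cite[Theorem 1.2]{Gr}.) If an elliptic curve over a number field $K$ is good ordinary at all primes above $p$, and $K_\infty=\bigcup K_n$ is the cyclotomic $\Zp$-extension of $K$, then the maps $\Sel_{p^\infty}(K_n)\to\Sel_{p^\infty}(K_\infty)^{\Gal(K_\infty/K_n)}$ have finite kernels and cokernels of bounded order.
\item (Iwasawa; see \cite[\S13.3]{Wa}.) If $M$ is a finitely generated torsion $\Lambda$-module and $M/(w_n/w_m)M$ is finite for all $n\ge m$, then its order is $p^{\mu(M)p^n+\lambda(M)n+O(1)}$.
\end{itemize}

\begin{proposition}\label{prop:growth}
Suppose that $\rank E(k_n)$ is bounded, with maximum $r$, and that $\Sha(E/k_n)[p^\infty]$ is finite for all $n$ in an infinite set $S$. Then $E(\QQ_\infty)$ is finitely generated, $\cX$ is a finitely generated torsion $\Lambda$-module, and
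\[
\ord_p|\Sha(E/k_n)[p^\infty]|=\mu(\cX)p^n+(\lambda(\cX)-r)n+O(1)\qquad(n\in S).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:red}(2) and Imai's theorem, $t=|E(\QQ_\infty)_{\mathrm{tors}}|$ is finite. Suppose that $\rank E(k_m)=r$. Any $P\in E(\QQ_\infty)$ has a positive multiple in $E(k_m)$, so $\sigma P-P$ is torsion for all $\sigma\in\Gal(\QQ_\infty/k_m)$. Hence $tE(\QQ_\infty)\subseteq E(k_m)$, which proves the first assertion.

Apply Mazur's theorem to $K=\QQ(\mu_p)$ and take invariants under $\Gal(K/\QQ)$. This group has order prime to $p$, so taking invariants is exact, and restriction and corestriction identify the invariants of $\Sel_{p^\infty}(E/K_n)$ with $\Sel_{p^\infty}(E/k_n)$ for $n\le\infty$. Dually, the maps
\[
\cX_n:=\cX/w_n\cX\longrightarrow\Sel_{p^\infty}(E/k_n)^\vee
\]
have finite kernels and cokernels of bounded order. For large $n\in S$, the target has $\Zp$-rank $r$ and its torsion subgroup is dual to $\Sha(E/k_n)[p^\infty]$. For these $n$ we get
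\[
\rank_{\Zp}\cX_n=r,\qquad \ord_p|(\cX_n)_{\mathrm{tors}}|=\ord_p|\Sha(E/k_n)[p^\infty]|+O(1).
\]
The rank of $\cX_n$ is non-decreasing, so after enlarging $m$ it equals $r$ for all $n\ge m$. Now $\cX$ is finitely generated by Nakayama's lemma, and it is torsion because $\rank_{\Zp}\cX_n\ge p^n\rank_\Lambda\cX$. The submodule $M=w_m\cX$ has invariants $\mu(\cX)$ and $\lambda(\cX)-r$. For $n\geq m$, the first term of the exact sequence
\[
0\to M/(w_n/w_m)M\to\cX_n\to\cX_m\to0
\]
is finite, so its order is $|(\cX_n)_{\mathrm{tors}}|/|(\cX_m)_{\mathrm{tors}}|$. Iwasawa's formula completes the proof.
\end{proof}

\section{Formulae for the invariants of elliptic curves}\label{sec:formulae}

\subsection{Quadratic twists of semistable curves}

\begin{theorem}\label{thm:A}
Suppose that $E$ is additive at the odd prime $p$, and that $E^F$ is good ordinary or multiplicative at $p$. If $\cL=L_p(E^F,\omega^{(p-1)/2+i},T)\ne0$, then for $n\gg0$
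\[
\mu(\theta_{n,i}(E))=\mu(\cL),\qquad \lambda(\theta_{n,i}(E))=\frac{p-1}{2}\,p^{n-1}+\lambda(\cL).
\]
\end{theorem}

\begin{proof}
Take $j=(p-1)/2$, so that $g_j=f_{E^F}$. By Lemma~\ref{lem:stab} and Corollary~\ref{cor:key}, it remains to check that $c_i$ is a $p$-adic unit. This is the comparison of periods due to Pal \cite{Pal}, and we include the argument.

Put $\tau=\tau(\omega^j)$ and $D=\tau^2=(-1)^jp$. Let $y^2=x^3+ax^2+bx+c$ be an equation for $E^F$ which is minimal at $p$. Then $y^2=x^3+Dax^2+D^2bx+D^3c$ is an equation for $E$ with $\ord_p\Delta=6$ or $\ord_pc_4=2$, so it is also minimal at $p$. The isomorphism $(x,y)\mapsto(Dx,\tau^3y)$ pulls $dx/y$ back to $\tau^{-1}dx/y$. Hence, up to a rational $p$-adic unit, the N\'eron lattice of $E^F$ is $\tau$ times that of $E$. Up to powers of $2$, the periods $\Omega^+$ and $\Omega^-$ generate the real and the purely imaginary elements of the N\'eron lattice. Since $\tau$ is real for $j$ even and purely imaginary for $j$ odd, $c_i$ is a unit.
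\end{proof}

\subsection{The general potentially good ordinary case}

\begin{theorem}\label{thm:B}
Suppose that $E$ is additive and potentially good ordinary at $p\ge5$, and that Conjecture~\ref{conj} holds for all $n$ in an infinite set $S$. Put $d=\ord_p(\Delta_E)$. Then $\cX$ is $\Lambda$-torsion and for all $n\gg0$
\[
\mu(\theta_n(E))=\mu(\cX),\qquad
\lambda(\theta_n(E))=\frac{(p-1)d}{12}\,p^{n-1}+\lambda(\cX).
\]
\end{theorem}

\begin{proof}
By Rohrlich's theorem (\cite{Ro}; see also \cite[Theorem 13.5]{Ka}), $L(E,\chi,1)\ne0$ for all but finitely many $\chi$ of $p$-power conductor. So $\theta_n(E)\neq0$ for some $n\ge1$, by \eqref{eq:interp}. Lemma~\ref{lem:red}(3) and Corollary~\ref{cor:key} now give constants $\mu_0$, $\lambda_0$ and $1\le j\le p-2$ with
\begin{equation}\label{eq:shape}
\mu(\theta_n(E))=\mu_0,\qquad\lambda(\theta_n(E))=jp^{n-1}+\lambda_0\qquad(n\gg0).
\end{equation}
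Here $\mu_0\in\ZZ$, since $\theta_n(E)\in\Qp[G_n]$. We identify the three constants by estimating $\ord_pB_n$ in two ways.

Let $N_n$ be the product of $\chi(\theta_n(E))$ over the $p^{n-1}(p-1)$ characters of $G_n$ of order $p^n$. Because $j\le p-2$, Lemma~\ref{lem:inv}(2) applies for large $n$. It shows that $N_n\ne0$ and
\begin{equation}\label{eq:norm}
\ord_pN_n=\Big(\mu_0+\frac j{p-1}\Big)(p^n-p^{n-1})+\lambda_0 .
\end{equation}
We have $L(E/k_n,s)=\prod_\chi L(E,\chi,s)$, where $\chi$ runs over the characters of $G_n$; the Euler factors at $p$ are trivial on both sides by Lemma~\ref{lem:red}(1). So the order of vanishing at $s=1$ is eventually constant, say equal to $r$. Then $\rank E(k_n)=r$ for large $n\in S$, hence for all large $n$, and Proposition~\ref{prop:growth} applies.

Fix $m$ such that $E(k_m)=E(\QQ_\infty)$ and \eqref{eq:norm} holds for $n>m$. For such $n$ we have $\Reg(E/k_n)=p^{r(n-m)}\Reg(E/k_m)$. Also $\sqrt{D_n}=\prod_\chi\tau(\chi)$, by the conductor--discriminant formula, since $\tau(\chi)\tau(\overline\chi)$ is the conductor of $\chi$. Thus \eqref{eq:interp} and Lemma~\ref{lem:red}(1) give
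\[
B_n=B_m\cdot p^{\lfloor p^md/12\rfloor-\lfloor p^nd/12\rfloor-r(n-m)}\cdot N_{m+1}\cdots N_n ,
\]
and summing \eqref{eq:norm} yields
\[
\ord_pB_n=\Big(\mu_0+\frac j{p-1}-\frac d{12}\Big)p^n+(\lambda_0-r)n+O(1).
\]
On the other hand, $\Tam(E/k_n)$ and $|E(k_n)_{\mathrm{tors}}|$ are bounded, so Conjecture~\ref{conj} and Proposition~\ref{prop:growth} give
\[
\ord_pB_n=\mu(\cX)p^n+(\lambda(\cX)-r)n+O(1)\qquad(n\in S).
\]
As $S$ is infinite, the coefficients of $p^n$ and of $n$ agree. That is,
\[
\lambda_0=\lambda(\cX),\qquad \mu_0-\mu(\cX)=\frac d{12}-\frac j{p-1}.
\]
In the second equation the left side is an integer, while both fractions lie strictly between $0$ and $1$. Hence $\mu_0=\mu(\cX)$ and $j=(p-1)d/12$, and \eqref{eq:shape} is the assertion of the theorem.
\end{proof}

\section{Extension to potentially ordinary modular forms}\label{sec:forms}

For an eigenform $g$, let $V_g$ be its $p$-adic Galois representation. As in \cite{Ka} and \cite[\S5]{LPP}, we use the normalisation in which a geometric Frobenius at a good prime $\ell$ has trace $a_\ell(g)$. Saito's local--global compatibility theorem (\cite{Sa}; see also \cite[\S14.10]{Ka}) says in particular that, for a newform $g$ of weight $k\ge2$ and any level, the Euler polynomial of $g$ at $p$ is
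\begin{equation}\label{eq:saito}
\det\big(1-\varphi X\mid\mathbb D_{\mathrm{cris}}(V_g)\big).
\end{equation}
The first paragraph of the next proof is a shortened form of the argument in \cite[\S5]{LPP}, which is adapted there from \cite{Mu}.

\begin{theorem}\label{thm:C}
Let $f\in S_k(\Gamma_1(N))$ be a $p$-new eigenform with $k\ge2$, $p\mid N$ and $a_p(f)=0$. Suppose that $V_f|_{G_{\Qp(\mu_p)}}$ has a non-zero unramified subrepresentation. Then $f=h\otimes\omega^j$ with $h$ ordinary and $1\le j\le p-2$. For each $i$, either $\theta_{n,i}(f)=0$ for all $n\ge1$, or else $\mu(\theta_{n,i}(f))$ is eventually constant and
\[
\lambda(\theta_{n,i}(f))=jp^{n-1}+\lambda\big(L_p(h,\omega^{i-j},T)\big)\qquad(n\gg0).
\]
\end{theorem}

\begin{proof}
Suppose first that $f$ is a newform. Let $I'\subset I$ be the inertia groups of $\Qp(\mu_p)$ and $\Qp$. The group $I/I'\cong(\ZZ/p\ZZ)^\times$ acts on the non-zero space $V_f^{I'}$ through powers of $\omega$. So for some $0\le j\le p-2$, the representation $V_f\otimes\omega^j=V_{g_j}$ has non-zero $I$-invariants. These form an unramified representation of $G_{\Qp}$, which is crystalline with unit $\varphi$-eigenvalues. By \eqref{eq:saito}, $P_j$ has a unit reciprocal root, and Lemma~\ref{lem:stab} provides $h$.

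In general, $f(z)=\sum_tx_tf_0(tz)$, where $f_0$ is a newform satisfying the same hypotheses and the integers $t$ are prime to $p$. If $f_0=h_0\otimes\omega^j$ with $h_0$ ordinary, take $h(z)=\sum_tx_t\omega^{-j}(t)h_0(tz)$. The remaining assertions are Corollary~\ref{cor:key}.
\end{proof}

\begin{remark}\label{rem:ap}
The displayed statement of \cite[Theorem C]{LPP} assumes $p^2\mid N$. The condition $a_p(f)=0$ is imposed in the paragraph introducing it, and enters its proof through \cite[Lemma 5.1]{LPP}. Nothing is lost by stating it. Indeed, suppose that $p^2\mid N$ and $a_p(f)\ne0$, and choose $j$ as in the proof above. If $j\ne0$, then $\mathbb D_{\mathrm{cris}}(V_f)$ and $\mathbb D_{\mathrm{cris}}(V_f\otimes\omega^j)$ are both non-zero, so $V_f$ is crystalline over $\Qp(\mu_p)$. The nebentype is then tame at $p$, which forces $a_p(f)=0$ by \cite[Theorem 4.6.17]{Mi}. Hence $j=0$ and $f$ is itself ordinary. By \eqref{eq:Lp}, the $\theta_{n,i}(f)$ then either all vanish or have eventually constant $\lambda$-invariant, so no formula with a positive multiple of $p^{n-1}$ can hold.
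\end{remark}

\end{document}
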